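# Estimation of KL Divergence between Autoregressive Sources: Optimal Minimax Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kullback-Leibler divergence between two unknown sources of length-$T$ sequences over $k$ symbols is to be estimated from $N$ queries. Each query supplies a prefix and returns one random next symbol. Suppose that the next-symbol density ratios are at most $f$, and that the divergence accumulated along a sequence has root mean square at most $B$. The minimax quadratic risk is shown to be within a constant factor of
$$\frac TN\Big(B^2+\frac{B}{\log f}\cdot\frac{kf}{\log k}\Big)$$
for large alphabets, over a range in which $T$ and $f$ may be exponential in a power of $k$. The query complexity is thus linear in $T$, whereas independent sequences are needed in exponential number and entropy estimation takes order $T^2$ queries. The optimal estimator is exactly unbiased and makes $O(1)$ queries per generated symbol on average. A second estimator needs no tuning, is unbiased for every absolutely continuous pair, and is optimal up to logarithmic factors when the density ratio of whole sequences is bounded.

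## I. Introduction

The Kullback-Leibler (KL) divergence is a standard measure of how far one generative model has moved from another, for instance after a language model is fine-tuned or quantized [6], [10]. The alphabet in such applications is the set of all sequences. The minimax theory of [1], [2] shows that the number of independent samples required is then nearly proportional to the size of this set. A generative model, however, can be restarted from any prefix. This paper determines what such restarts are worth.

An *autoregressive source* $P$ on $[k]^T$ is a family of distributions $p_h$ on $[k]$, indexed by the prefixes $h$ of length less than $T$, with $P(x)=\prod_{t=1}^T p_{x^{t-1}}(x_t)$. Let $Q$ be a second source, with next-symbol distributions $q_h$. By the chain rule,
$$D(P\|Q)=\mathbb E V,\qquad V=\sum_{t=1}^T D(p_{X^{t-1}}\|q_{X^{t-1}}),\qquad X\sim P. \tag{1}$$

A *query* names a source and a prefix $h$, and returns an independent sample from $p_h$ or $q_h$. Estimators may be randomized and may choose their queries adaptively.

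**Definition 1.** For a set $\mathcal M$ of pairs of sources, the minimax quadratic risk is
$$R^*(\mathcal M,N)=\inf_{\hat D}\sup_{(P,Q)\in\mathcal M}\mathbb E\big[(\hat D-D(P\|Q))^2\big].$$
The infimum is over estimators that make at most $N$ queries in expectation for every pair in $\mathcal M$.

Even for $T=1$ the risk is infinite without a restriction on the pair [1]. We consider two sets:
$$\mathcal M^{\rm seq}_{T,k,f}=\{(P,Q):P(x)\le fQ(x)\ \text{ for all }x\in[k]^T\},$$
$$\mathcal M_{T,k,f,B}=\{(P,Q):p_h\le fq_h\ \text{ for all }h,\quad \mathbb E V^2\le B^2\}.$$
The first is the set of [1] on the alphabet $[k]^T$. The second also reduces to the set of [1] when $T=1$ and $B=\log f$. It suits long sequences better, because it allows the ratio $P/Q$ to be as large as $f^T$. Since $V\le T\log f$ on this set, we assume $0<B\le T\log f$.

### A. Notations

Logarithms are natural. Throughout, $k\ge2$, $f\ge3$ and $\ell=\log f$. The letters $c$ and $C$ denote positive absolute constants whose values may change. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The falling factorial is $(M)_i=M(M-1)\cdots(M-i+1)$.

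### B. Comparison to Related Problems

For $T=1$, Bu, Zou, Liang and Veeravalli [1] and Han, Jiao and Weissman [2] found the minimax risk with $m$ samples from $P$ and $n$ from $Q$. Under mild conditions it is of order
$$\Big(\frac{k}{m\log k}+\frac{kf}{n\log k}\Big)^2+\frac{\log^2f}{m}+\frac fn. \tag{2}$$
Their methods extend those developed for entropy [3]–[5]. With independent sequences as samples, $k$ in (2) becomes $k^T$.

If a query reveals the whole next-symbol distribution, then $V$ can be computed with $O(T)$ queries. This is the estimator of [6], and its variance is at most $B^2$. With samples only, inverse binomial sampling [12] estimates each log-probability without bias. It adds a variance of order one per symbol, so its query complexity is quadratic in $T$.

Prefix queries have also been studied in distribution testing. Equality of two binary sources can be tested with $\tilde O(T/\varepsilon^2)$ queries [7], but the known algorithms for estimating distances are more expensive.

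- For total variation, [8] and [9] use order $T^3$ and $T^2$ queries.
- Price, Tian, Xun and Zhu [10] prove an upper bound $\tilde O(T^2k/\varepsilon^2)$ and a lower bound $\Omega(Tk/(\varepsilon^2\log k))$ for total variation. They leave open the factor $T$ between these bounds.
- For the KL divergence to a known, suitably regular distribution, Blanca, Chen, Štefankovič and Vigoda [11] use $O(T^4/\varepsilon^4)$ subcube queries.

We know of no earlier matching bounds, even up to logarithmic factors, for estimating a divergence from next-symbol samples.

Several of our tools are known. The unbiased estimation of polynomials under Poisson sampling and the moment matching method come from [3]–[5]. Removing bias by a random choice of level is the method of [13]. Sequential screening of coins appears in [14], and pilot samples with inverse-probability weights appear in nested simulation, for example in [15]. Our lower bound uses the rare-emission embedding of [10] and a reduction to independent sample streams as in [14].

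### C. Summary of Main Results

The estimator of [1] treats entropy and cross-entropy separately, and this cannot be efficient for sequences. The entropies of the i.i.d. sources $\mathrm{Bernoulli}(\frac14)$ and $\mathrm{Bernoulli}(\frac14+\delta)$ differ by order $T\delta$, while $N$ queries cannot separate the sources if $\delta=c/\sqrt N$. Entropy estimation therefore has risk $\gtrsim T^2/N$. Our first result shows that the divergence is much easier.

**Theorem 1.** *There is an estimator, with $T$ as its only parameter, that is unbiased for $D(P\|Q)$ whenever $P\ll Q$. On $\mathcal M^{\rm seq}_{T,k,f}$ it makes $O(Tk(f+\log T))$ queries in expectation and has variance $O(\log^2f)$. Hence, for $N\ge CTk(f+\log T)$,*
$$R^*(\mathcal M^{\rm seq}_{T,k,f},N)\lesssim\frac{Tk(f+\log T)\log^2f}{N}.$$
*Conversely, if $T\ge2$, $k,f\ge C$ and $1\le N\log k/(Tkf)\le k^{T/4}$, then*
$$R^*(\mathcal M^{\rm seq}_{T,k,f},N)\gtrsim\frac{Tkf}{N\log k}.$$

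This estimator does not gain the factor $\log k$ that appears in (2). The next one does, and it also removes the other logarithmic factors from the leading term.

**Theorem 2.** *For all $T$, $k$, $f$ and $B$, there is an estimator that is unbiased on $\mathcal M_{T,k,f,B}$, makes $O(T)$ queries in expectation, and has variance*
$$\lesssim B^2+\frac{Bf}{\log f}\Big(\frac{k}{\log k}+k^{7/8}\log^4\Big(f+\frac TB\Big)\Big). \tag{3}$$

Thus replacing exact probabilities by samples adds a term to the variance whose leading part does not depend on $T$. Averaging independent runs is minimax optimal, and this is our main result.

**Theorem 3.** *Let $T\ge2$, $k,f\ge C$ and $\log(f+T/B)\le k^{1/40}$. Put $N_0=T\big(1+\frac{kf\log f}{B\log k}\big)$. If $CN_0\le N\le k^{T/4}N_0$, then*
$$R^*(\mathcal M_{T,k,f,B},N)\asymp\frac TN\Big(B^2+\frac{B}{\log f}\cdot\frac{kf}{\log k}\Big). \tag{4}$$

For $B=\log f$, the risk (4) is of order $Tkf/(N\log k)$. The quantity $kf/(N\log k)$ is squared in (2), where it is a bias. In (4) it appears to the first power, because the unresolved part of the divergence can vary from prefix to prefix and then acts as a variance.

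**Remark 1.** The ratio bound can be enforced for arbitrary sources by replacing $q_h$ with $(1-1/f)q_h+p_h/f$. One query to this smoothed source costs one query to $P$ or $Q$.

## II. Label-Coin Estimator over $\mathcal M^{\rm seq}_{T,k,f}$

Fix a prefix, and write $p,q$ for its next-symbol distributions. Both estimators start from the identity $D(p\|q)=\sum_x\phi(p(x),q(x))$, where
$$\phi(a,b)=a\log\frac ab-a+b=(a-b)^2\int_0^1\frac{1-u}{ua+(1-u)b}\,du. \tag{5}$$
The double zero at $a=b$ is what permits a cost linear in $T$. When the total divergence is bounded, most prefixes have $p$ close to $q$, and the estimate at such a prefix should have little noise.

For a symbol $x$ with $q(x)>0$, write $p,q$ for $p(x),q(x)$, and put
$$\mu=\frac{p+q}2,\qquad\theta=\frac{p-q}{p+q},\qquad\rho=\frac pq,\qquad\omega=\frac p{p+q}.$$
Then (5) reads
$$\phi=\mu\theta^2\psi,\qquad\psi=2\int_0^1\frac{1-u}{u\omega+(1-u)(1-\omega)}\,du.$$

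Choose a source by a fair coin, query it, and repeat until the answer is $x$. Record $+1$ if the last source chosen was $P$, and $-1$ otherwise. This is one flip of the *label coin* of $x$. It has mean $\theta$ and costs $1/\mu$ queries in expectation.

**Lemma 1.** *With $O(\log 2T)$ flips in expectation, one can produce $Z$ with $\mathbb EZ=\theta^2$ and $\mathbb EZ^2\lesssim\theta^2+1/T$.*

**Lemma 2.** *With $O(1+\rho)$ flips in expectation, one can produce $W$ with $\mathbb EW=\psi$ and $\mathbb EW^2\lesssim\log^2(e+\rho)\lesssim\psi\log(e+\rho)$.*

The estimator generates $X\sim P$. At each prefix $X^{t-1}$ it draws a fresh symbol from $\mu$, and computes independent $Z_t$ and $W_t$ from the label coin of that symbol. It returns $\hat D_{\rm coin}=\sum_tZ_tW_t$.

**Proposition 1.** *If $P\ll Q$, then $\hat D_{\rm coin}$ is unbiased. Its expected number of queries is $\lesssim Tk\log 2T+\mathbb E\sum_{t,x}\rho$, and*
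$$\mathrm{Var}\,\hat D_{\rm coin}\lesssim 1+\mathrm{Var}\,V+\mathbb E\sum_{t,x}\phi\log(e+\rho).$$
*Here $\rho$ and $\phi$ are evaluated at the prefix $X^{t-1}$ and the symbol $x$. On $\mathcal M^{\rm seq}_{T,k,f}$ these bounds are $O(Tk(f+\log T))$ and $O(\log^2f)$.*

The proofs are in Appendix A. Proposition 1 gives the upper bound in Theorem 1.

## III. Minimax Quadratic Risk over $\mathcal M_{T,k,f,B}$

### A. Poisson Sampling

Rather than approximating the divergence at one resolution, we write it exactly as an integral of nonnegative terms over all resolutions. Define the entire functions
$$\kappa(z)=c\Big(\frac{1-\sin\sqrt z/\sqrt z}{z}\Big)^3,\qquad\bar\kappa(z)=\int_0^1\kappa(tz)\,dt,$$
with $c$ chosen so that $\int_0^\infty\kappa=1$. For $(g,j)=(\kappa,3)$ and for $(g,j)=(\bar\kappa,1)$,
$$g(s)\asymp(1+s)^{-j}\ \ (s\ge0),\qquad|g(z)|\lesssim e^{3|\mathrm{Im}\sqrt z|}(1+|z|)^{-j}\ \ (z\in\mathbb C). \tag{6}$$
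For $\lambda>0$ and $s_u=ua+(1-u)b$, let
$$F^g_\lambda(a,b)=(a-b)^2\int_0^1(1-u)\frac{g(s_u/\lambda)}{\lambda}\,du.$$
Put
$$Y_{\lambda,x}=F^\kappa_\lambda(p(x),q(x)),\qquad Y_\lambda=\sum_xY_{\lambda,x},\qquad S_\lambda=\sum_xF^{\bar\kappa}_\lambda(p(x),q(x)).$$
Thus $Y_\lambda$ is the part of the divergence that becomes visible at resolution $\lambda$, and $S_\lambda$ is the part visible at all coarser resolutions.

**Lemma 3.** *Let $p\le fq$ and $d=D(p\|q)$. Then:*

1. *$d=S_\lambda+\int_0^\lambda Y_\nu\,d\nu/\nu$, and $0\le Y_\lambda\lesssim S_\lambda\le d\le\ell$.*
2. *For $\gamma\ge1$, $Y_{\gamma\lambda}\ge c_1Y_\lambda/\gamma$ and $S_{\gamma\lambda}\ge c_1S_\lambda/\gamma$, where $c_1>0$ is absolute.*
3. *$Y_{\lambda,x}\lesssim f\lambda$. Hence $Y_\lambda\lesssim kf\lambda$ and $d-S_\lambda\lesssim kf\lambda$.*
4. *If $kf\lambda=\alpha v$ with $\alpha>0$ and $v\ge1$, then $Y_\lambda\lesssim(1+\log v)(\alpha+d/\ell)$.*

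Let $L=1+(\log k)/1600$. Resolution $\lambda$ can be reached with $L$ times fewer samples than the obvious $1/\lambda$.

**Lemma 4.** *From $\mathrm{Poi}(1/(\lambda L))$ samples of each of $p$ and $q$, one can compute unbiased estimators $\hat Y_\lambda$ and $\hat S_\lambda$ with*
$$\mathrm{Var}\,\hat Y_\lambda\lesssim k^{1/16}\Big(\sum_xY_{\lambda,x}^2+k\lambda^2\Big),\qquad\mathbb E\hat S_\lambda^2\lesssim k^{1/16}(S_\lambda^2+k\lambda^2).$$

The estimator $\hat S_\lambda$ also yields a rough but cheap test of the size of $d$.

**Lemma 5.** *Let $p\le fq$, $y>0$ and $0<\eta\le\frac12$. There is a test that uses $O(k^{13/16}\sqrt f\,\log(1/\eta)/y)$ samples in expectation. It passes with probability at least $1-\eta$ if $d\ge y$, and with probability at most $\eta$ if $d\le cy/(k^{1/4}\sqrt f)$.*

These lemmas are proved in Appendix B.

### B. Minimax Lower Bound

**Proposition 2.** *Let $T\ge2$ and $k,f\ge C$, and put $N_1=Tkf\ell/(B\log k)$.*

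1. *If $N\ge T$, then $R^*(\mathcal M_{T,k,f,B},N)\gtrsim TB^2/N$.*
2. *If $N_1\le N\le2k^{T/4}N_1$, then $R^*(\mathcal M_{T,k,f,B},N)\gtrsim TBkf/(N\ell\log k)$.*
3. *The lower bound in Theorem 1 holds.*

*Outline of Proof.* Part 1 follows from Le Cam's two-point method. For the other parts, the first half of the sequence selects one of many groups. In the second half, the sources occasionally emit a symbol from a pair that is hard for the one-step problem and is drawn independently for each group. Whatever the allocation of queries, half of the groups receive too few samples, and their posterior variances add. See Appendix C. ∎

### C. Minimax Upper Bound via Optimal Estimator

The upper bound rests on the following statement about a single prefix. Both its cost and its variance are bounded by affine functions of the divergence, so they can be summed along a sequence.

**Proposition 3.** *Let $0<\alpha\le1$, $p\le fq$, $d=D(p\|q)$ and $\beta=\alpha+d/\ell$. There is a procedure, depending only on $(k,f,\alpha)$, that draws $O(\beta/\alpha)$ samples in expectation and returns $Z$ with*
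$$\mathbb EZ=d,\qquad\mathrm{Var}\,Z\lesssim\beta f\Big(\frac k{\log k}+k^{7/8}\log^4\frac f\alpha\Big).$$

We split $d$ at $\lambda_1=\alpha/\sqrt{kf}$ by Lemma 3(1), and take $Z=Z_{\rm fine}+Z_{\rm coarse}$. Every estimate and test below uses fresh samples.

**Fine part.** For $0<v\le\sqrt{kf}$, put
$$\sigma=\alpha v,\qquad\lambda=\frac\sigma{kf},\qquad K=\frac{kf}L,\qquad\gamma=\min(v,k)^{1/8}.$$
One evaluation of $\hat Y_\lambda$ costs $2K/\sigma$ samples in expectation. Define an unbiased estimate $Z_v$ of $Y_\lambda$ as follows.

- If $v\le1$, let $Z_v=\hat Y_\lambda$.
- If $v>1$, first compute the cheaper estimate $\hat Y_{\gamma\lambda}$, and *flag* the prefix if it is at least $\tau=c_1\sigma/(2\gamma^2)$. If the prefix is flagged, let $Z_v=\hat Y_\lambda$. Otherwise let $Z_v=\gamma\hat Y_\lambda$ with probability $1/\gamma$, and $Z_v=0$ with the remaining probability.

Now draw $v$ from the sub-probability measure $\pi(v)\,dv/v$ on $(0,\sqrt{kf}]$, where
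$$\pi(v)=\frac{c\sigma}K\times\begin{cases}\sqrt v,&v\le1,\\ \gamma/(1+\log v)^2,&v>1.\end{cases} \tag{7}$$
Set $Z_{\rm fine}=Z_v/\pi(v)$, or $Z_{\rm fine}=0$ if no $v$ is drawn.

**Coarse part.** Let $y_i=2^i\alpha$ for $0\le i\le I$, where $I$ is the least integer with $y_I\ge\ell$. Put
$$\eta=\frac\alpha{2\ell},\qquad H=\log\frac1\eta,\qquad\varrho=\frac1{4k^{13/16}(\sqrt fH^2+f\ell)}.$$
For $1\le i\le I$, test $i$ is the test of Lemma 5 with $y=y_i$. Let $i^*$ be the largest index whose test passes, with $i^*=0$ if none does.

Select index $i$ with probability $\varrho y_i$. These probabilities sum to at most one. Run only the tests with index at least $i$, which suffices to decide whether $i^*=i$. If $i^*=i$, set $Z_{\rm coarse}=\hat S_{\lambda_1}/(\varrho y_i)$. In all other cases set $Z_{\rm coarse}=0$.

The procedure is analyzed in Appendix D.

*Proof of Theorem 2.* Generate $X\sim P$. Apply Proposition 3 independently at each prefix $X^{t-1}$ with $\alpha=B/(T\ell)$, and add the results. Given $X$, the sum has mean $V$, so it is unbiased by (1). If $\beta_t$ is the value of $\beta$ at step $t$, then
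$$\mathbb E\sum_t\beta_t=T\alpha+\frac{\mathbb EV}{\ell}\le\frac{2B}\ell=2T\alpha.$$
The expected number of queries is therefore $O(T)$. The variance is $\mathrm{Var}\,V$ plus the expected sum of the conditional variances. Since $\log(f/\alpha)\lesssim\log(f+T/B)$, this gives (3). ∎

*Proof of Theorem 3.* Average $\lfloor N/(CT)\rfloor$ runs of this estimator. The last term of (3) is absorbed, because $k^{7/8}k^{1/10}\lesssim k/\log k$.

For the lower bound, note that $N_0=T+N_1$. If $N_1\ge T$, combine parts 1 and 2 of Proposition 2. If $N_1<T$, the term $B^2$ dominates in (4), and part 1 suffices. ∎

## IV. Conclusion

We determined the minimax rate for estimating the KL divergence between two autoregressive sources from next-symbol samples. The exponential cost of independent sequences falls to a cost linear in the sequence length, and the $kf/\log k$ law of the one-step problem survives as a constant-order description of the cost per step.

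Three questions remain. On $\mathcal M^{\rm seq}_{T,k,f}$, and for small alphabets, we have not determined the logarithmic factors. We counted the total number of queries, whereas (2) gives separate budgets for the two sources. Finally, the constants in Theorem 2 have not been optimized, and we make no claim about its practical performance.

## Appendix A: Proof of Proposition 1

### A. Proof of Lemma 1

Let $J=\lceil\log_4 2T\rceil$. For $1\le j<J$, test $j$ has at most $J$ stages, each adding $32\cdot4^j$ flips. It fails as soon as the mean of all its flips has absolute value below $\frac32 2^{-j}$. It passes if it survives all $J$ stages.

By Hoeffding's inequality, after $i$ stages the mean differs from $\theta$ by at least $2^{-j-1}$ with probability at most $2e^{-4i}$. This has two consequences.

- If $|\theta|\le2^{-j}$, the test passes with probability at most $4^{-J}$ and uses at most two stages on average.
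- If $|\theta|\ge2^{1-j}$, it fails with probability at most $1/16$.

Let $j^*$ be the first index whose test passes, with $j^*=J$ if none does. Let $j_0$ be the least $j\ge1$ with $2^{-j}<|\theta|$, with $j_0=\infty$ if $\theta=0$. Then $\mathbb P(j^*>j_0+i)\le16^{-i}$ for $i\ge0$, and $\mathbb P(j^*=j)\le4^{-J}$ for $j<\min(j_0,J)$. Hence
$$\theta^2\,\mathbb E4^{j^*}\lesssim1,\qquad\mathbb E4^{-j^*}\lesssim\theta^2+1/T.$$

Select $j\in\{1,\dots,J\}$ with probability $4^{-j}$. Run the tests in increasing order, stopping at the first pass or after index $j$. If $j^*=j$, return $Z=4^j\hat\theta\hat\theta'$, where $\hat\theta$ and $\hat\theta'$ are each the mean of $4^j$ fresh flips. In all other cases return $0$. Then
$$\mathbb EZ=\theta^2,\qquad\mathbb EZ^2\le\mathbb E\big[4^{j^*}(\theta^2+4^{-j^*})^2\big]\lesssim\theta^2+1/T.$$

Test $j$ is run with probability at most $2\cdot4^{-j}\mathbb P(j^*\ge j)$. Its expected cost is $O(4^j)$ for $j<j_0$ and $O(J4^j)$ otherwise. The tests therefore cost $O(J)$ flips in expectation, and the final step costs $O(1)$. ∎

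### B. Proof of Lemma 2

Split the integral defining $\psi$ at $u=\frac12$. Substitute $z=(1-2u)/(1-u)$ in the first part and $z=(2u-1)/u$ in the second. Expanding geometric series gives
$$\psi=\sum_{j\ge0}a_j\omega^j+\sum_{j\ge0}b_j(1-\omega)^j,$$
$$a_j=\int_0^1\frac{2z^j\,dz}{(2-z)^2}\asymp\frac1{j+1},\qquad b_j=\int_0^1\frac{2(1-z)z^j\,dz}{(2-z)^2}\lesssim\frac1{(j+1)^2}.$$
In particular $\psi\gtrsim\log(e+\rho)$.

Let $G$ be the number of $+1$ flips before the first $-1$. Then $\mathbb P(G\ge j)=\omega^j$ and $\mathbb EG=\rho$. So $\sum_{j\le G}a_j$ is unbiased for the first series. Its second moment is $\lesssim\log^2(e+\rho)$, by concavity of $\log^2(e+\cdot)$.

For the second series, select $j$ with probability $w_j\propto(j+1)^{-5/2}$ and flip $j$ times. Return $b_j/w_j$ if all flips are $-1$, and $0$ otherwise. This estimate is unbiased, and its second moment and expected cost are $O(1)$. Let $W$ be the sum of the two estimates. ∎

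### C. Bounds on the Variance and the Number of Queries

Given $X$, the terms $Z_tW_t$ are independent with means $D_t=D(p_{X^{t-1}}\|q_{X^{t-1}})$. This proves unbiasedness. Since $\rho\ge3$ implies $\theta\ge\frac12$,
$$\mathbb E[Z_t^2W_t^2\mid X]\lesssim\sum_x\mu\Big(\theta^2+\frac1T\Big)\log^2(e+\rho)\lesssim\frac1T+\sum_x\phi\log(e+\rho).$$
Symbol $x$ is drawn with probability $\mu$, and each flip costs $1/\mu$. So step $t$ costs $\lesssim\sum_x(\log2T+\rho)$ queries. This proves the two general bounds.

Now suppose $P\le fQ$, and let $r_t=P(X^t)/Q(X^t)\le f$. At step $t$ we have $\rho\le f/r_{t-1}$. Under $P$, the process $1/r_t$ is a nonnegative supermartingale started at $1$. Hence $\mathbb E\sum_{t,x}\rho\le Tkf$.

Let $M=\max_t\log(f/r_t)$. The maximal inequality gives $\mathbb P(M\ge\ell+z)\le e^{-z}$, so $\mathbb EM^2\lesssim\ell^2$. Given $X^{t-1}$, the density ratio of the remaining symbols is at most $f/r_{t-1}$. Therefore $\mathbb E[\sum_{s\ge t}D_s\mid X^{t-1}]\le\log(f/r_{t-1})$. As in Garsia's inequality,
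$$\mathbb EV^2\le2\,\mathbb E\sum_tD_t\sum_{s\ge t}D_s\le2\,\mathbb E[VM]\le2\sqrt{\mathbb EV^2\,\mathbb EM^2},$$
so $\mathbb EV^2\lesssim\ell^2$. Finally,
$$\mathbb E\sum_{t,x}\phi\log(e+\rho)\le\mathbb E[V(2+M)]\lesssim\ell^2.\qquad∎$$

## Appendix B: Proofs of Lemmas 3–5

### A. Proof of Lemma 3

We have $\int_\lambda^\infty\nu^{-2}\kappa(s/\nu)\,d\nu=\bar\kappa(s/\lambda)/\lambda$, and for $s>0$ this increases to $1/s$ as $\lambda\downarrow0$. Together with (5) and (6), this gives part 1.

By (6), $g(s/\lambda)/\lambda$ is comparable to $\lambda^2/(\lambda+s)^3$ or to $1/(\lambda+s)$. Each of these decreases by at most a factor $\gamma$ when $\lambda$ is replaced by $\gamma\lambda$. This gives part 2.

If $a\le b$, then $s_u\ge(1-u)(b-a)$. If $a>b$, then $s_u=b+u(a-b)$. Integrating in the two cases gives
$$F^\kappa_\lambda(a,b)\lesssim\lambda\ \ (a\le b),\qquad F^\kappa_\lambda(a,b)\lesssim\frac{(a-b)\lambda^2}{(\lambda+b)^2}\le\min\Big(a,\frac{\lambda a}b\Big)\ \ (a>b). \tag{8}$$
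This gives part 3.

For part 4, if $v>\sqrt f$, then $Y_\lambda\lesssim d\le2(d/\ell)\log v$. If $v\le\sqrt f$, let $w=e^2f/v$. By (8), the symbols with $\rho\le w$ contribute $\lesssim k\lambda w=e^2\alpha$. Every other symbol contributes $\lesssim p(x)$ and satisfies $\phi\ge p(x)(\log\rho-1)\ge p(x)\ell/2$. Their total contribution is therefore $\lesssim d/\ell$. ∎

### B. Proof of Lemma 4

Let $n=1/(\lambda L)$. The counts of a symbol are independent variables $M\sim\mathrm{Poi}(na)$ and $M'\sim\mathrm{Poi}(nb)$, where $a=p(x)$ and $b=q(x)$. Expand the entire function $F=F^g_\lambda$ as $\sum c_{ij}a^ib^j$, and define the finite sum
$$\hat F=\sum_{i,j}c_{ij}\frac{(M)_i(M')_j}{n^{i+j}}.$$
By (6) and Cauchy's estimates, $\sum|c_{ij}|r^{i+j}$ grows at most exponentially in $r$. Hence $\mathbb E\hat F=F(a,b)$.

Let $\xi,\xi'$ be independent standard complex Gaussian variables. For $M\sim\mathrm{Poi}(\nu)$, the classical product formula for falling factorials gives
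$$\mathbb E(M)_i(M)_j=\sum_r\binom ir\binom jr r!\,\nu^{i+j-r}=\mathbb E(\nu+\sqrt\nu\,\xi)^i(\nu+\sqrt\nu\,\bar\xi)^j.$$
Apply this to the Taylor polynomials of $F$. Fatou's lemma and dominated convergence then give
$$\mathbb E\hat F^2\le\mathbb E|F(\tilde a,\tilde b)|^2,\qquad\tilde a=a+\sqrt{a/n}\,\xi,\quad\tilde b=b+\sqrt{b/n}\,\xi'. \tag{9}$$

Put $w=\sqrt L(|\xi|+|\xi'|)$. For fixed $u$, let $s=s_u/\lambda$ and $z=(u\tilde a+(1-u)\tilde b)/\lambda$. Then $|z-s|\le w\sqrt s$. Taking $\mathrm{Re}\sqrt z\ge0$, we obtain $|\sqrt z-\sqrt s|\le w$. Hence $|\mathrm{Im}\sqrt z|\le w$ and $1+s\lesssim(1+w)^2(1+|z|)$. By (6), $|g(z)|\lesssim e^{4w}g(s)$.

Also $|\tilde a-\tilde b|\le|a-b|+w\sqrt{(a+b)\lambda}$. With $A=\int_0^1(1-u)g(s_u/\lambda)\lambda^{-1}du$, it follows that
$$|F(\tilde a,\tilde b)|\lesssim e^{5w}\big(F(a,b)+(a+b)\lambda A\big).$$
We claim that $(a+b)\lambda A\lesssim F(a,b)+\lambda$. There are three cases.

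- If $a+b\le\lambda$, use $A\lesssim1/\lambda$.
- If $|a-b|\le(a+b)/2$, then $s_u\ge(a+b)/4$, so $A\lesssim1/(a+b)$.
- Otherwise $(a+b)\lambda\le4(a-b)^2$, so $(a+b)\lambda A\le4F(a,b)$.

Since $\mathbb Ee^{t|\xi|}\le2e^{t^2/2}$, we have $\mathbb Ee^{10w}\le4e^{100L}\lesssim k^{1/16}$. So (9) gives $\mathbb E\hat F^2\lesssim k^{1/16}(F(a,b)^2+\lambda^2)$. Summing over the symbols, whose counts are independent, proves the lemma. ∎

### C. Proof of Lemma 5

Let $\nu=y/(k^{3/4}\sqrt f)$ and $y'=\sqrt k\,\nu=y/(k^{1/4}\sqrt f)$.

Suppose $d\ge y$. Lemma 3(3) gives $S_{\lambda}\ge y/2$ at $\lambda=cy/(kf)\le\nu$. Lemma 3(2) then gives $S_\nu\ge c_2y'$ for an absolute constant $c_2>0$. If instead $d\le c_2y'/4$, then $S_\nu\le c_2y'/4$.

By Lemma 4, the average of $Ck^{1/16}$ copies of $\hat S_\nu$ has standard deviation at most an arbitrarily small constant times $S_\nu+y'$. By Chebyshev's inequality, comparing this average with $c_2y'/2$ errs with probability at most $\frac14$ in both cases. Take the majority of $O(\log(1/\eta))$ such comparisons. ∎

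## Appendix C: Proof of Proposition 2

Throughout, $T_0=\lfloor T/2\rfloor$, $T'=T-T_0$ and $\alpha=B/(T\ell)$.

### A. Bound Using Le Cam's Two-Point Method

In each of the first $T_0$ steps, both sources emit symbol $2$ with probability $\vartheta/T$, and symbol $1$ otherwise. If a $2$ has occurred, the last $T'$ symbols are i.i.d. with law $(1-\alpha,\alpha,0)$ under $P$ and $(1-\alpha,\alpha/f,\alpha-\alpha/f)$ under $Q$. Otherwise both sources emit only $1$s.

This pair lies in $\mathcal M_{T,k,f,B}$, and
$$D(P\|Q)=\alpha\ell T'\big(1-(1-\vartheta/T)^{T_0}\big).$$
Compare $\vartheta=\frac12$ with $\vartheta=\frac12+\delta$, where $\delta=\frac12\sqrt{T/N}$. The two divergences differ by $\gtrsim B\delta$. The two laws of the answer to any query are at KL divergence $\lesssim\delta^2/T$. By the chain rule, the laws of the transcripts are at KL divergence $O(1)$. Le Cam's method [16] gives part 1.

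### B. Construction of the Priors

**Lemma 6.** *For every integer $m\ge1$ there are random variables $U^0,U^1\in[1,64m^2]$ with equal moments up to order $m$, with second moments $O(1)$, and with $\mathbb E\log U^0-\mathbb E\log U^1\ge c$.*

*Proof.* Let $A(y)=\mathsf T_m(1-y/(32m^2))$, where $\mathsf T_m$ is the Chebyshev polynomial. Its zeros satisfy
$$z_j=64m^2\sin^2\frac{(2j-1)\pi}{4m}\ge16j^2,\qquad|A'(z_j)|=\frac m{\sqrt{z_j(64m^2-z_j)}}\ge\frac1{8\sqrt{z_j}}.$$
Since $A(y)=\prod_j(1-y/z_j)$, we have $\frac12\le A\le2$ on $[-1,4]$.

Let $\Omega(y)=A(y)\prod_{i=1}^4(y-i)$. Let $\nu$ be the signed measure with mass $1/\Omega'(y)$ at each zero $y$ of $\Omega$. By partial fractions,
$$\frac1{\Omega(z)}=\int\frac{\nu(dy)}{z-y}.$$
Expanding at infinity shows that $\nu$ annihilates all polynomials of degree at most $m+2$.

The atoms at $1,\dots,4$ have size $\asymp1$, and the atom at $z_j$ has size $\lesssim z_j^{-7/2}$. So $\nu$ has total variation $\asymp1$, and $\int y^2\,d|\nu|\lesssim1$. From $\log y=\int_0^\infty(\frac1{1+t}-\frac1{y+t})\,dt$ we obtain
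$$\int\log y\,\nu(dy)=\int_0^\infty\frac{dt}{\Omega(-t)}\ge\frac1{240}.$$
Take $U^0$ and $U^1$ to have the normalized positive and negative parts of $\nu$ as their laws. ∎

**Lemma 7.** *Let $k,f\ge C$. There are a distribution $p$ on $[k-1]$, priors $\pi_0,\pi_1$ on distributions $q$ with $p\le fq$, numbers $\delta_0,\delta_1$ with $\Delta=|\delta_0-\delta_1|\ge c$, and an integer $n_0\asymp kf/\log k$ such that:*

1. *under $\pi_b$, $|D(p\|q)-\delta_b|\le\Delta/4$ with probability at least $0.99$;*
2. *the laws of $n_0$ samples from $q$ under the two priors are within total variation $0.1$.*

*Proof.* Let $k'=k-2$ and $m=\lceil\log_2(100k')\rceil$. Under $\pi_b$, draw $U_1,\dots,U_{k'}$ as independent copies of $U^b$, with average $\bar U$. Put
$$p=\Big(\frac1{k'},\dots,\frac1{k'},0\Big),\qquad q=\frac1{\bar U+f/2}\Big(\frac{U_1}{k'},\dots,\frac{U_{k'}}{k'},\frac f2\Big).$$
Then $p\le fq$ if $\bar U\le f/2$. The contrary event has probability $O(1/k)$, and on it we reset all $U_i$ to $1$. We have
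$$D(p\|q)=\log(\bar U+f/2)-\frac1{k'}\sum_i\log U_i.$$
Chebyshev's inequality gives part 1, with $\delta_b=\log(\mathbb EU^b+f/2)-\mathbb E\log U^b$.

For part 2, let $n_0=\lfloor k'f/(1024em)\rfloor$, and ignore the reset for the moment. Consider independent counts $\mathrm{Poi}(4n_0U_i/(k'f))$ for $i\le k'$, and $\mathrm{Poi}(2n_0)$ for the last symbol. Given their total, these form an i.i.d. sample from $q$. The total is at least $n_0$ with probability at least $0.99$.

The first $k'$ Poisson means are at most $M=m/(4e)$, and their moments agree up to order $m$. Expanding the Poisson probabilities in power series shows that the two laws of each count are within total variation
$$\sum_{r>m}\frac{(2M)^r}{r!}\le2^{-m}.$$
The joint laws are therefore within $0.01$. Short samples and the reset add at most $0.04$. ∎

### C. Bounds Using Many Independent Groups

Let $R=\lceil20\alpha N/n_0\rceil$. Since $n_0/\alpha\asymp N_1$, we have $R\asymp N/N_1$, and $R\le k^{T/3}\le k^{T_0}$ for $k\ge C$.

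Under both sources, the first $T_0$ symbols form one of $R$ fixed strings, chosen uniformly. We call this string the group $g$. The last $T'$ symbols are i.i.d. Each equals the idle symbol $k$ with probability $1-\alpha$, and is otherwise drawn from $p$ under $P$ and from $q_g$ under $Q$. After any other initial string, both sources are idle.

The $q_g$ are independent, with $q_g\sim\pi_{b_g}$ for fair bits $b_g$. Every such pair lies in $\mathcal M_{T,k,f,B}$. With $d_g=D(p\|q_g)$,
$$D(P\|Q)=\frac\Gamma R\sum_gd_g,\qquad\Gamma=\alpha T'.$$

Whatever the adaptive rule, the likelihood of a transcript factorizes over the groups. So the $q_g$ remain independent given the transcript. If $\hat d_g$ is the posterior mean of $d_g$, the Bayes risk is at least
$$\frac{\Gamma^2}{R^2}\sum_g\mathbb E(\hat d_g-d_g)^2. \tag{10}$$

Let $n_g$ be the number of answers that are samples from $q_g$. A query yields such an answer with probability at most $\alpha$, so $\sum_g\mathbb En_g\le\alpha N\le Rn_0/20$. At least half of the groups thus have $\mathbb En_g\le n_0/10$, and hence $\mathbb P(n_g>n_0)\le0.1$.

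Fix such a group. Given only $n_0$ samples from $q_g$, we can simulate the other groups and the estimator, aborting if more samples are needed. We then guess $b_g$ according to which of $\delta_0,\delta_1$ is nearer to $\hat d_g$. By Lemma 7(2), this guess errs with probability at least $0.45$.

Subtracting the probability of aborting and using Lemma 7(1) gives $\mathbb P(|\hat d_g-d_g|\ge\Delta/4)\ge\frac13$. So (10) is at least a constant times
$$\frac{\Gamma^2}R\asymp\frac{B^2}{\ell^2}\cdot\frac{N_1}N=\frac{TBkf}{N\ell\log k}.$$
This proves part 2.

For part 3, take $\alpha=1/T$, and let both sources stay idle after the first non-idle symbol among the last $T'$. Then $P\le fQ$. The argument is unchanged, with $\Gamma=1-(1-1/T)^{T'}\ge1-e^{-1/2}$ and $R\asymp N\log k/(Tkf)$. ∎

## Appendix D: Proof of Proposition 3

### A. Bounds for the Fine Part

The total mass of (7) is $\lesssim c\,\alpha\sqrt{kf}\,k^{1/8}/K\lesssim c$, so it is at most one for small $c$. Each $Z_v$ is unbiased, and hence
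$$\mathbb EZ_{\rm fine}=\int_0^{\lambda_1}Y_\lambda\frac{d\lambda}\lambda.$$
Let $\mathcal C(v)$ be the expected cost of $Z_v$. The expected cost and the second moment of $Z_{\rm fine}$ are
$$\int\pi(v)\,\mathcal C(v)\frac{dv}v\qquad\text{and}\qquad\int\frac{\mathbb EZ_v^2}{\pi(v)}\frac{dv}v. \tag{11}$$
By Lemmas 3(3) and 4, for every $\lambda>0$ and $\sigma=kf\lambda$,
$$\mathrm{Var}\,\hat Y_\lambda\lesssim k^{1/16}(f\lambda Y_\lambda+k\lambda^2)\lesssim k^{-15/16}\sigma^2. \tag{12}$$

**Case I: $v\le1$.** Here $\mathcal C(v)=2K/\sigma$ and $\mathbb EZ_v^2\lesssim\sigma^2$. The contributions to the two integrals in (11) are $O(1)$ and $O(K\alpha)$.

**Case II: $v>1$.** By (12) and $\gamma^7\le k^{7/8}$,
$$\frac{\mathrm{Var}\,\hat Y_{\gamma\lambda}}{\tau^2}\lesssim k^{-15/16}\gamma^6\le\frac1\gamma. \tag{13}$$

We first bound the cost. If $Y_{\gamma\lambda}\le\tau/2$, Chebyshev's inequality bounds the probability of a flag by $O(1/\gamma)$. In general, Lemma 3(4) therefore gives
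$$\mathbb P(\text{flag})\lesssim\frac{Y_{\gamma\lambda}}\tau+\frac1\gamma\lesssim\frac{(1+\log v)\gamma^2}{v}\cdot\frac\beta\alpha+\frac1\gamma\lesssim\frac\beta{\alpha\gamma}.$$
The last step uses $(1+\log v)\gamma^3\lesssim v$. The pilot estimate costs $2K/(\gamma\sigma)$, so
$$\mathcal C(v)\lesssim\frac{K\beta}{\alpha\gamma\sigma}. \tag{14}$$

Next we bound the second moment, which satisfies
$$\mathbb EZ_v^2\le\big(1+\gamma\,\mathbb P(\text{no flag})\big)\big(Y_\lambda^2+\mathrm{Var}\,\hat Y_\lambda\big).$$
If $Y_\lambda\le\sigma/\gamma$, then $\gamma Y_\lambda^2\le\sigma Y_\lambda$. If $Y_\lambda>\sigma/\gamma$, then Lemma 3(2) gives $Y_{\gamma\lambda}\ge2\tau$, and (13) gives $\mathbb P(\text{no flag})\lesssim1/\gamma$. Since $Y_\lambda\lesssim\sigma$, in both cases the terms containing $Y_\lambda^2$ are $\lesssim\sigma Y_\lambda$.

For the remaining terms, $f\lambda=\sigma/k$, and $k\lambda^2\le\sigma\alpha/\sqrt k$ because $v\le\sqrt{kf}$. So (12) gives $\gamma\,\mathrm{Var}\,\hat Y_\lambda\lesssim\sigma(Y_\lambda+\alpha)$. By Lemma 3(4),
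$$\mathbb EZ_v^2\lesssim\sigma\beta(1+\log v). \tag{15}$$

Substituting (7), (14) and (15) into (11), the contributions of $v>1$ are at most constant multiples of
$$\frac\beta\alpha\int_1^\infty\frac{dv}{v(1+\log v)^2}=\frac\beta\alpha$$
and
$$K\beta\int_1^{\sqrt{kf}}\frac{(1+\log v)^3}{\min(v,k)^{1/8}}\frac{dv}v\lesssim K\beta\big(1+k^{-1/8}\ell^4\big).$$

The fine part thus costs $O(\beta/\alpha)$ samples, and its second moment is $\lesssim\beta f(k/\log k+k^{7/8}\ell^4)$.

### B. Bounds for the Coarse Part

The variable $i^*$ is independent of the selected index and of $\hat S_{\lambda_1}$. Therefore
$$\mathbb EZ_{\rm coarse}=S_{\lambda_1},\qquad\mathbb EZ_{\rm coarse}^2=\varrho^{-1}\,\mathbb E[1/y_{i^*}]\;\mathbb E\hat S_{\lambda_1}^2.$$
We claim that
$$\mathbb E[1/y_{i^*}]\lesssim\frac1{\alpha+d},\qquad\mathbb E\,y_{i^*}\lesssim\alpha+k^{1/4}\sqrt f\,d. \tag{16}$$

The first bound is immediate if $d<2\alpha$. Otherwise, take the largest $i\le I$ with $y_i\le d$. Then $i\ge1$ and $y_i>d/2$, and test $i$ passes with probability at least $1-\eta$. Hence $\mathbb E[1/y_{i^*}]\le2/d+\eta/\alpha\le3/d$.

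For the second bound, each test with $y_i\ge Ck^{1/4}\sqrt f\,d$ passes with probability at most $\eta$. Moreover, $\eta\sum_iy_i\le4\eta\ell=2\alpha$. This proves (16).

Lemma 4 and $k\lambda_1^2\le\alpha^2$ give $\mathbb E\hat S_{\lambda_1}^2\lesssim k^{1/16}(\alpha+d)^2$. Since $\alpha+d\le\ell\beta$ and $\ell\lesssim\sqrt f$,
$$\mathbb EZ_{\rm coarse}^2\lesssim\frac{k^{1/16}\ell\beta}\varrho\lesssim\beta fk^{7/8}(H^2+\ell^2)\lesssim\beta fk^{7/8}\log^2\frac f\alpha.$$

When index $i$ is selected, the tests cost $\lesssim k^{13/16}\sqrt fH/y_i$ in total, because their costs form a geometric series. There are $O(H)$ indices, so the expected cost of testing is
$$\lesssim\varrho\,k^{13/16}\sqrt fH^2\lesssim1.$$
By (16), the expected cost of evaluating $\hat S_{\lambda_1}$ is
$$\varrho\,\mathbb E[y_{i^*}]\cdot\frac2{\lambda_1L}\lesssim\varrho\,k^{3/4}f\,\frac{\alpha+d}\alpha\lesssim\frac\beta\alpha.$$

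The two parts are independent, and their means add to $d$ by Lemma 3(1). Adding their costs and their second moments proves the proposition. ∎

## References

[1] Y. Bu, S. Zou, Y. Liang, and V. V. Veeravalli, "Estimation of KL divergence: Optimal minimax rate," *IEEE Trans. Inf. Theory*, 2018; arXiv:1607.02653.

[2] Y. Han, J. Jiao, and T. Weissman, "Minimax rate-optimal estimation of divergences between discrete distributions," arXiv:1605.09124.

[3] G. Valiant and P. Valiant, "Estimating the unseen: An $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs," in *Proc. STOC*, 2011.

[4] Y. Wu and P. Yang, "Minimax rates of entropy estimation on large alphabets via best polynomial approximation," *IEEE Trans. Inf. Theory*, 2016.

[5] J. Jiao, K. Venkat, Y. Han, and T. Weissman, "Minimax estimation of functionals of discrete distributions," *IEEE Trans. Inf. Theory*, 2015.

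[6] A. Amini, T. Vieira, and R. Cotterell, "Better estimation of the Kullback-Leibler divergence between language models," arXiv:2504.10637.

[7] T. Adar, E. Fischer, and A. Levi, "Improved bounds for high-dimensional equivalence and product testing using subcube queries," arXiv:2408.02347.

[8] G. Kumar, K. S. Meel, and Y. Pote, "Distance estimation for high-dimensional discrete distributions," arXiv:2308.04264.

[9] T. Adar, "Tight simulation of a distribution using conditional samples," arXiv:2506.18444.

[10] E. Price, K. Tian, Z. Xun, and Y. Zhu, "Total variation distance estimation in autoregressive models," arXiv:2607.19510.

[11] A. Blanca, Z. Chen, D. Štefankovič, and E. Vigoda, "Complexity of high-dimensional identity testing with coordinate conditional sampling," arXiv:2207.09102.

[12] B. van Opheusden, L. Acerbi, and W. J. Ma, "Unbiased and efficient log-likelihood estimation with inverse binomial sampling," arXiv:2001.03985.

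[13] C.-H. Rhee and P. W. Glynn, "Unbiased estimation with square root convergence for SDE models," *Operations Research*, 2015.

[14] J. C. H. Lee and P. Valiant, "Uncertainty about uncertainty: Optimal adaptive algorithms for estimating mixtures of unknown coins," arXiv:1904.09228.

[15] S. P. Nguyen, "Where curvature matters in adaptive estimation of nested expectations," arXiv:2612.50848.

[16] A. B. Tsybakov, *Introduction to Nonparametric Estimation*. Springer, 2009.
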